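\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{A Cayley graph which is minimally almost convex but not M$'$AC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $k\geq0$ we construct a Cayley graph of a right angled Artin group $(F_2\times F_2)*F_m$ whose convexity function is at most $2r-k$ for all large $r$, with equality for infinitely many $r$. When $k=0$ one can take $m=0$, which recovers Elvey Price's theorem that $F_2\times F_2$ has a Cayley graph which is not minimally almost convex (MAC). When $k=1$ we obtain a Cayley graph which satisfies MAC but not M$'$AC, settling the question of whether these conditions are equivalent. We also prove that every Cayley graph of a finitely generated nilpotent group satisfies Po\'enaru's condition $P(2)$. It follows that none of the implications $\text{AC}\Rightarrow P(2)\Rightarrow\text{M$'$AC}\Rightarrow\text{MAC}$ can be reversed.
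\end{abstract}

\section{Introduction}

Two nearby points on the sphere of radius $r$ in a Cayley graph can always be joined inside the ball of radius $r$, by a path of length $2r$ through the identity. Almost convexity conditions ask for a shorter path. The weakest of them, MAC, asks for length $2r-1$, and the next, M$'$AC, asks for $2r-2$. Elvey Price \cite{EP} found a Cayley graph of $F_2\times F_2$ in which $2r$ cannot be improved, and recorded as an open question whether MAC and M$'$AC are equivalent.

In this article we show that they are not. Our example is the presentation
\[
\left\langle
\begin{array}{c}a,\ b_1,b_2,b_3,\ c,c_1,c_2,\\ t,\ t_1',t_1'',\ t_2',t_2''\end{array}
\ \middle|\
\begin{array}{c}ac=ca,\quad act=tac,\\ c_{j-1}b_j=b_jc_j,\quad t_{j-1}b_j=b_jt_j\quad(j=1,2,3)\end{array}
\right\rangle,
\]
where $c_0=c_3=c$, $t_0=t_3=t$, and $t_j$ stands for the word $t_j't_j''$ when $j=1,2$. Setting $x=ac$ and $y=b_1b_2b_3$, one sees that the group is
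\[\bigl(F(x,y)\times F(c,t)\bigr)*F(b_1,b_2,t_1',t_2').\]
This is the case $k=1$ of our main theorem (Theorem \ref{thm:main}), which says that for every $k\geq0$ there is a Cayley graph of a group $(F_2\times F_2)*F_m$ for which $2r-k$ is exactly the best bound. In particular:
\begin{itemize}
\item The conditions given by the bounds $2r-1,\ 2r-2,\ 2r-3,\ldots$ are pairwise inequivalent.
\item The single group $(F_2\times F_2)*F_4$ has four Cayley graphs which are, respectively, almost convex, M$'$AC but not $P(2)$, MAC but not M$'$AC, and not MAC.
\end{itemize}
The examples come from graphs on which $F_2\times F_2$ acts freely and cocompactly, and the free factor serves only to turn these into Cayley graphs. We do not know whether it can be omitted when $k=1$. In the last section we prove that nilpotent groups satisfy $P(2)$ for every finite generating set, and deduce that $P(2)$ does not imply almost convexity.

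The closest earlier work is \cite{EP}. We take from it the idea of skewing the generators of $F_2\times F_2$, and our lower bound (Proposition \ref{prop:lower}) adapts its argument. Hoda and Riley \cite{HR} later used the Cayley graph which we call $X_{1,1}$ to show that the possibility of shortcutting loops depends on the generating set. What is new here is the family of graphs and the matching upper bound. Elder and Hermiller \cite{EH} separated M$'$AC from $P(2)$ using the Baumslag--Solitar group $BS(1,2)$, and Thiel \cite{Th} found nilpotent groups with Cayley graphs which are not almost convex. We are not aware of an earlier separation of MAC from M$'$AC, or of $P(2)$ from almost convexity.

\section{The path metric and the convexity function}

We regard a connected graph as a metric space in which each edge has length $1$. Given a base vertex $o$, the \emph{level} of a point $g$ is $|g|=d(o,g)$, and the \emph{ball} of radius $r$ consists of all points of level at most $r$. As in \cite{EP}, this includes interior points of edges, so an edge with both ends at level $r$ does not lie in the ball. Remark \ref{rem:convention} deals with the other possible convention. By the triangle inequality,
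\begin{equation}\label{eq:peak}
\text{a path of length $n$ from $g$ to $g'$ stays at level at most }\tfrac12(|g|+|g'|+n).
\end{equation}

\begin{defn}
A \emph{close pair} of radius $r$ is a pair of distinct vertices $u,v$ with $|u|=|v|=r$ and $d(u,v)\leq2$. The \emph{convexity function} $\phi_o(r)$ is the least number such that every close pair of radius $r$ is joined, inside the ball of radius $r$, by a path of length at most $\phi_o(r)$. For a Cayley graph we take $o=1$ and write $\phi$. A Cayley graph satisfies
\begin{itemize}
\item \emph{almost convexity (AC)} if $\phi$ is bounded,
\item \emph{Po\'enaru's condition $P(2)$} if $\phi(r)/r\to0$,
\item \emph{M$'$AC} if $\phi(r)\leq2r-2$ for all large $r$,
\item \emph{minimal almost convexity (MAC)} if $\phi(r)\leq2r-1$ for all large $r$.
\end{itemize}
\end{defn}

Each condition implies the next. The first is due to Cannon \cite{Ca}, the second to Po\'enaru \cite{Po} and the last two to Kapovich \cite{Ka}. The term convexity function is used in \cite{BB}.

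We need two properties of a product of two trees, where distance is the sum of the distances in the factors. Both can be checked one coordinate at a time.
\begin{itemize}
\item[(M1)] If two distinct neighbours of a vertex $w$ are both closer than $w$ to a vertex $A$, then they have a common neighbour which is closer still.
\item[(M2)] Any three vertices $A,B,C$ have a \emph{median}, a vertex lying on a geodesic between each two of them. Hence there is a geodesic from $B$ to $C$ each point of which lies on a geodesic from $A$ to $B$ or from $A$ to $C$.
\end{itemize}

\section{The graph $X_{\ell,\omega}$ has convexity bound $2r-k$}

Fix integers $\ell\geq1$ and $\omega\in\{1,2\}$ for which
\[k=2\ell-3\omega+1\]
is non-negative. Every even $k\geq0$ arises with $\omega=1$, and every odd $k\geq1$ with $\omega=2$.

Let $T$ be the Cayley tree of $F(x,y)$ with each $y$-edge subdivided into $\ell$ edges, and write $d_T$ for its metric. We call the original vertices \emph{principal}, the $x$-edges \emph{sloped} and the other edges \emph{flat}. Let $h$ be the function on the vertices of $T$ which gives the exponent sum of $x$ at principal vertices and is constant along flat edges. Let $E=F(c,t)$.

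\begin{defn}
The graph $X=X_{\ell,\omega}$ has a vertex $(p,e)$ for each vertex $p$ of $T$ and each $e\in E$. These vertices are joined by
\begin{itemize}
\item a \emph{horizontal} edge from $(p,e)$ to $(p',ec^{h(p)-h(p')})$ whenever $p'$ is adjacent to $p$,
\item a \emph{vertical} edge from $(p,e)$ to $(p,ec)$,
\item a \emph{bridge} from $(p,e)$ to $(p,et)$, which is a path of length $1$ if $p$ is principal and of length $\omega$ otherwise.
\end{itemize}
Bridges of length $1$ are \emph{short} and those of length $2$ are \emph{long}. The ends of a bridge are its \emph{feet}, and the additional vertex on a long bridge is a \emph{midpoint}. The vertices $(p,e)$ are \emph{sheet vertices}.
\end{defn}

The group $F(x,y)\times E$ acts freely on $X$ by left multiplication, with $\omega(\ell-1)+1$ orbits of vertices. The graph $X_{1,1}$ is its Cayley graph for the generators $xc^{-1},y,c,t$.

Let $\tau:X\to T$ be the projection to the first coordinate, and let $z(p,e)$ be $h(p)$ plus the exponent sum of $c$ in $e$. Only vertical edges change $z$. The horizontal and vertical edges form components called \emph{sheets}, one for each coset $e\langle c\rangle$, and $(\tau,z)$ identifies each sheet with $T\times\Z$.

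For fixed $e$, the bridges from $(p,e)$ to $(p,et)$ form a \emph{wall}. A wall has one bridge over each vertex of $T$, and $z-h\circ\tau$ is constant on its feet. Replacing each sheet by a vertex and each wall by an edge gives the Cayley tree of $E$ with its $c$-edges contracted, which is again a tree. So each wall separates $X$ into two \emph{sides}.

We begin with three lemmas on distances in $X$.

\begin{lemma}\label{lem:project}
\begin{enumerate}
\item[(a)] A path between sheet vertices $g$ and $g'$ has length at least $d_T(\tau g,\tau g')+|z(g)-z(g')|$ plus the number of its edges which lie in bridges. In particular sheets are isometrically embedded, and a geodesic never returns to a sheet which it has left.
\item[(b)] If a bridge has feet $g$ and $g'$, and the vertex $o$ lies on the same side of its wall as $g$, then $d(o,g')\geq d(o,g)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
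The map $(\tau,z)$ collapses bridges and sends every other edge to an edge of $T\times\Z$, which gives (a). For (b), a geodesic from $o$ to $g'$ crosses the wall, starting from some foot $A$ in the sheet of $g$. By (a), the part after $A$ has length at least $d(A,g)+1$.
\end{proof}

Call a path \emph{tidy} if its projection to $T$ does not backtrack and all of its vertical edges and bridges lie over principal vertices. A tidy path uses only short bridges.

\begin{lemma}\label{lem:tidy}
Let $g,g'$ be sheet vertices such that the segment $I=[\tau g,\tau g']$ contains a principal vertex. Then there is a tidy geodesic from $g$ to $g'$. Consequently $d(g,g')$ is the same in $X_{\ell,1}$ as in $X_{\ell,2}$.
\end{lemma}
\begin{proof}
View a geodesic as a sequence of horizontal moves, vertical moves and bridge crossings. Flat moves do not change the $E$-coordinate, and a sloped move changes it as a vertical move would. For each edge of $I$, mark the first move which traverses it. Delete the unmarked flat moves, and replace each unmarked sloped move by the vertical move with the same effect on the $E$-coordinate. The new path still ends at $g'$, and it projects to $I$ without backtracking.

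Every subdivided $y$-edge which meets $I$ has an end in $I$. Flat moves commute with vertical moves and crossings, so all vertical moves and crossings made over its interior can be made over that end instead. The result is tidy. It has no more moves than the original geodesic, and each of its moves has length $1$.
\end{proof}

\begin{lemma}\label{lem:near}
There is a constant $K_0$, independent of the base vertex $o$, such that every close pair $u,v$ with $d_T(\tau o,\tau u)\leq\ell+2$ is joined in the ball by a path of length at most $K_0$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the smallest subtree of $T$ which contains the ball of radius $\ell+4$ about $\tau o$ and whose leaves are principal. Let $Y=\tau^{-1}(\Sigma)$, so $o,u,v\in Y$. Applying the nearest point projection $T\to\Sigma$ to the first coordinate gives a retraction $X\to Y$. Outside $Y$ it collapses flat edges, sends sloped and vertical edges to vertical edges, and sends bridges to short bridges. It therefore does not increase lengths, and $Y$ is isometrically embedded.

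The second coordinate is a quasi-isometry from $Y$ to the Cayley tree of $E$, with constants depending only on $\ell$. So $Y$ is hyperbolic with a uniform constant, and geodesics in $Y$ from $o$ to $u$ and to $v$ synchronously $D$-fellow travel, for an integer $D$ depending only on $\ell$. If $r\geq D$, go $D$ steps down one geodesic, across to the other and back up. This path lies in the ball by \eqref{eq:peak} and has length at most $3D$. If $r<D$, go through $o$.
\end{proof}

The next lemma chooses the place at which our paths will cross a wall. It rests on the fact that a geodesic in $T$ along which $h$ both rises and falls must contain a whole $y$-edge, and so at least $\ell$ flat edges. Put $n_0=2\ell+8$.

\begin{lemma}\label{lem:wall}
Let $p_0,\ldots,p_n$ be a geodesic in $T$ with $n\geq n_0$, and let $\nu\in\{1,2,3\}$. Put $h_j=\pm(h(p_j)-h(p_0))$, with one sign chosen so that $H=h_n\geq0$, and let $\xi_j$ be the distance from $h_j$ to the interval $[0,H]$. Then there is an index $i\leq n-2$ with
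\[i+|h_i|\leq n-\nu\qquad\text{and}\qquad i-\xi_i\geq\ell-\nu.\]
\end{lemma}
\begin{proof}
The quantity $f_j=j+|h_j|$ increases by $1$ along a flat edge and by $0$ or $2$ along a sloped edge. Let $i$ be the largest index with $i\leq n-2$ and $f_i\leq n-\nu$. If $i=n-2$, then $\xi_i\leq|h_i|\leq1$ and we are done.

Otherwise $f_{i+1}>n-\nu$, so for any $j>i$ there are at most $f_j-(n-\nu)$ flat edges between $p_i$ and $p_j$. There are at most $i-|h_i|$ flat edges before $p_i$. We consider three cases.

If $0\leq h_i\leq H$, then $\xi_i=0$ and $2i\geq f_i\geq n-\nu-1\geq2\ell$.

If $h_i>H$, then $h$ both rises and falls before $p_n$. Counting flat edges with $j=n$ gives $\ell\leq(i-h_i)+(H+\nu)=i-\xi_i+\nu$.

If $h_i<0$, choose $j>i$ with $h_j=0$. Then $h$ both rises and falls before $p_j$, and $f_j=j\leq n$. Hence $\ell\leq(i-|h_i|)+\nu=i-\xi_i+\nu$.
\end{proof}

We can now prove the upper bound, first for base vertices in sheets and then for midpoints.

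\begin{prop}\label{prop:sheet}
There is a constant $K$ such that $\phi_o(r)\leq\max(2r-k,K)$ for every sheet vertex $o$ and every $r$.
\end{prop}
\begin{proof}
Let $u,v$ be a close pair of radius $r$. By Lemma \ref{lem:near} we may assume that $d_T(\tau o,\tau u)>\ell+2$. Lemma \ref{lem:tidy} then applies to $o$ and any sheet vertex which projects within distance $2$ of $\tau u$.

\medskip\noindent\emph{Step 1: reduction to a peak.}
The graph $X_{\ell,1}$ is bipartite, since a closed path crosses each wall an even number of times and $T\times\Z$ is bipartite. By Lemma \ref{lem:tidy}, near $u$ each sheet edge and each short bridge therefore changes the level by exactly one. For the same reason, and by Lemma \ref{lem:project}(b), a long bridge near $u$ with foot $g$ on the side of $o$ has both its midpoint and its other foot at level $|g|+1$. So the only edges near $u$ with ends at equal levels are the outer halves of long bridges. No two of these meet, because each sheet vertex is the outer foot of at most one bridge.

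If $d(u,v)=1$, we may thus assume that $u$ is the midpoint of a long bridge from $g$ to $v$, where $|g|=r-1$. A tidy geodesic to $g$ ends with $j<\ell$ flat edges leading from a vertex over a principal vertex. Go from $u$ to $g$, back along these $j$ edges, across the short bridge of the same wall, and along $j$ flat edges to $v$. This path lies in the ball and has length at most $2\ell$.

Now suppose that $d(u,v)=2$, and let $w$ be a common neighbour. If $|w|=r-1$, then $u,w,v$ is a path in the ball. We have just seen that $|w|=r$ is impossible. So we may assume that $|w|=r+1$. None of $u,w,v$ is a midpoint, since a midpoint near $u$ has only one lower neighbour and no higher one.

\medskip\noindent\emph{Step 2: the last wall.}
Let $Q$ be the sheet of $w$. If $o\in Q$, then $u,v\in Q$ by Lemma \ref{lem:project}(b), and (M1) gives a path of length $2$ in the ball. Otherwise, extend tidy geodesics from $o$ to $u$ and $v$ by one edge each, obtaining geodesics $\gamma_u$ and $\gamma_v$ from $o$ to $w$. They enter $Q$ through the same wall $W$, by short bridges $AA'$ and $BB'$ respectively, where $A',B'\in Q$. Put $\alpha=d(A',w)$ and $\beta=d(B',w)$, so that
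\[|A|=r-\alpha,\qquad |A'|=r-\alpha+1,\qquad |B|=r-\beta.\]

Suppose that $d(A',B')<\alpha+\beta$. Then $w$ is not the median of $A',B',w$, so it has a neighbour $w^*\in Q$ which is closer to both $A'$ and $B'$. In particular $\alpha,\beta\geq1$ and $u,v\in Q$. By (M1), each of $u$ and $v$ is equal to $w^*$ or is joined to it in the ball by a path of length $2$, and we are done.

We may therefore assume that $w$ lies on a geodesic from $A'$ to $B'$. Put $n=d_T(\tau A,\tau B)$ and $H=|z(A)-z(B)|$. Then $H\leq n$, as $A$ and $B$ are feet of the same wall, and
\[d(A,B)=d(A',B')=\alpha+\beta=n+H.\]
By \eqref{eq:peak}, every geodesic from $A$ to $B$ lies in the ball. Going from $u$ to $A$ along $\gamma_u$, then to $B$, then to $v$ along $\gamma_v$ gives a path in the ball of length $2(n+H)\leq4n$. So we may also assume that $n\geq n_0$.

\medskip\noindent\emph{Step 3: two inequalities.}
By tidiness, $\tau A\in[\tau o,\tau u]$ and $\tau B\in[\tau o,\tau v]$. If neither of $\tau A,\tau B$ lay between $\tau o$ and the other, then $[\tau u,\tau v]$ would contain both, contradicting $n>2$. After exchanging $u$ and $v$ if necessary, the points
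\[\tau o,\quad\tau A,\quad\tau w,\quad\tau B,\quad\tau v\]
therefore lie in this order on a geodesic of $T$, possibly with coincidences. Hence $|B|\geq n$ and $d_T(\tau w,\tau B)\leq1$. As $z(w)$ lies between $z(A)$ and $z(B)$, we obtain $\beta\leq H+1$.

Let $\epsilon=1$ if $\beta=H+1$, and let $\epsilon=0$ otherwise. Then
\begin{equation}\label{eq:two}
\alpha\geq n-\epsilon\qquad\text{and}\qquad r\geq n+H+\epsilon.
\end{equation}
The first inequality holds because $\alpha=n+H-\beta$. When $\epsilon=1$ the second follows from $r=|B|+\beta$. When $\epsilon=0$ it follows from $n+H=d(A,B)\leq|A|+|B|=2r-(n+H)$.

\medskip\noindent\emph{Step 4: a better crossing.}
Apply Lemma \ref{lem:wall} to the geodesic $p_0,\ldots,p_n$ from $\tau A$ to $\tau B$, with $\nu=\omega+\epsilon$. Let $CC'$ be the bridge of $W$ over $p_i$, where $C'\in Q$. By \eqref{eq:two},
\[d(A,C)=d(A',C')=i+|h_i|\leq\alpha-\omega,\]
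so $|C|\leq r-\omega$ and $|C'|\leq r-\omega+1$. We join $u$ to $v$ by the following four pieces.
\begin{enumerate}
\item \emph{From $u$ to $C'$.} Both lie in $Q$ within distance $\alpha-1$ of $A'$. By (M2) so does a geodesic between them, which therefore lies in the ball. Since $u$ precedes $w$ on a geodesic from $A'$ to $w$, we have $\tau u=p_j$ for some $j\geq n-2\geq i$. So this piece has length at most $\alpha-1-i+|h_i|$.
\item \emph{The bridge from $C'$ to $C$.} It has length at most $\omega$, and lies in the ball by \eqref{eq:peak}.
\item \emph{From $C$ to $B$.} Take the geodesic given by (M2) for $A,B,C$. It lies in the ball, since all geodesics from $A$ to $B$ and from $A$ to $C$ do. Its length is $n-i+|H-h_i|$.
\item \emph{From $B$ to $v$ along $\gamma_v$.} This has length $\beta$.
\end{enumerate}
Since $|h_i|+|H-h_i|=H+2\xi_i$ and $\alpha+\beta=n+H$, the total length is at most
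\begin{align*}
2(n+H)+\omega-1-2(i-\xi_i)&\leq2(n+H)+\omega-1-2(\ell-\omega-\epsilon)\\
&=2(n+H+\epsilon)-k.
\end{align*}
By \eqref{eq:two}, this is at most $2r-k$.
\end{proof}

\begin{prop}\label{prop:mid}
After increasing $K$, the bound $\phi_o(r)\leq\max(2r-k,K)$ also holds for every midpoint $o$.
\end{prop}
\begin{proof}
Here $\omega=2$ and $k=2\ell-5$, and we may assume that $r>2n_0$. Let $o_1,o_2$ be the feet of the bridge containing $o$, and let $W$ be its wall. By Lemma \ref{lem:project}(b), every vertex $g$ on the side of $o_j$ has level $1+d(o_j,g)$.

Let $u,v$ be a close pair of radius $r$, and choose a geodesic between them. We may assume that it does not pass through level $r-1$. If it has no edge in $W$, then $u,v$ is a close pair of radius $r-1$ about $o_1$ or $o_2$, and Proposition \ref{prop:sheet} applies.

Otherwise it has an edge in some bridge $BB'$ of $W$, with $B$ in the sheet of $o_1$. We have $|B|=|B'|$, and if the bridge is long then its midpoint is one level higher. Every edge at $B$ or $B'$ outside this bridge changes the level, because sheets are bipartite and by Lemma \ref{lem:project}(b). It follows that $\{u,v\}=\{B,B'\}$.

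Put $n=d_T(\tau o_1,\tau B)$ and $H=|z(o_1)-z(B)|\leq n$. Then $n+H=r-1$, so $n\geq n_0$. Apply Lemma \ref{lem:wall} to the geodesic from $\tau o_1$ to $\tau B$ with $\nu=2$, and let $CC'$ be the bridge of $W$ over $p_i$, with $C$ in the sheet of $o_1$. Its feet have level $1+i+|h_i|\leq r-2$, so it lies in the ball. By (M2) there are geodesics in the ball from $B$ to $C$ and from $C'$ to $B'$. Since $|H-h_i|\leq H+\xi_i$, the resulting path from $B$ to $B'$ has length at most
\[2(n-i+H+\xi_i)+2\leq2(r-1)-2(\ell-2)+2<2r-k.\qedhere\]
\end{proof}

It remains to show that the bound is attained.

\begin{prop}\label{prop:lower}
If $o=(1,1)$ and $r=2n+\ell$ with $n\geq1$, then $\phi_o(r)\geq2r-k$.
\end{prop}
\begin{proof}
Let $p=x^nyx^{-n}$, so that $d_T(1,p)=r$ and $h(p)=0$. Consider the path with vertices
\[v=(p,1),\qquad w=(p,t),\qquad u=(px,tc^{-1}),\]
all of which have $z=0$. By Lemma \ref{lem:project}(a), a vertex in the sheet of $o$ has level $d_T(1,\tau)+|z|$. The corresponding vertex in the sheet of $(1,t)$ is one level higher. Hence $u,v$ is a close pair of radius $r$.

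A path from $v$ to $u$ in the ball must cross a bridge from $(s,1)$ to $(s,t)$ for some vertex $s$ of $T$. Let $\omega_s$ be the length of this bridge, and put
\[f(s)=d_T(1,s)+|h(s)|,\qquad D(s)=d_T(p,s)+|h(s)|.\]
The feet have levels $f(s)$ and $f(s)+1$, so the highest point of the bridge has level $f(s)+(1+\omega_s)/2$. This is at most $r$, which forces $f(s)\leq r-\omega_s$. The feet are at distance $D(s)$ from $v$ and $w$ respectively, so the path has length at least $2D(s)-1+\omega_s$.

Let $s_0$ be the vertex of $[1,p]$ nearest to $s$. Since $h$ changes by at most $1$ along each edge, $f(s_0)\leq f(s)<r$ and $D(s_0)\leq D(s)$. Now $f=r$ on the whole segment $[x^ny,p]$, so there are two possibilities.

If $s_0=x^j$ with $0\leq j\leq n$, then $D(s_0)=r$, and the path has length at least $2r$.

Otherwise $s_0$ is an interior vertex of the subdivided $y$-edge, at some distance $j$ from $x^n$. Such a vertex has degree $2$, so $s=s_0$ and $\omega_s=\omega$. Here $f(s)=2n+j$, so $j\leq\ell-\omega$. Also $D(s)=r-j$, so the path has length at least $2r-2(\ell-\omega)-1+\omega=2r-k$.
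\end{proof}

\section{MAC does not imply M$'$AC}

To pass from $X$ to a Cayley graph we use the following standard construction from Bass--Serre theory \cite{Se}.

\begin{lemma}\label{lem:free}
Let a torsion-free group $G$ act freely on a connected, locally finite simple graph $X$, with $m_0+1$ orbits of vertices. Let $o$ be a vertex of $X$ and let $m\geq m_0$. Then $G*F_m$ has a finite generating set whose Cayley graph is a union of pieces with the following properties. Each piece is a copy of $X$ or a single edge, the incidence graph between vertices and pieces is a tree, and the identity is the vertex $o$ of one copy of $X$.
\end{lemma}
\begin{proof}
Suppose first that $m=m_0$. Let $o=o_0,o_1,\ldots,o_m$ represent the orbits, let $s_1,\ldots,s_m$ be a basis of $F_m$, and put $s_0=1$. Identify the vertex $go_i$ of $X$ with $gs_i\in G*F_m$, and let
\[S=\{s_i^{-1}gs_j: g\in G,\ o_i\text{ is adjacent to }go_j\}.\]
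The Cayley graph for $S$ is the union of the translates $\gamma X$, indexed by the cosets $\gamma G$. In the incidence graph, $\gamma G$ is joined to the elements $\gamma gs_i$. This is the Bass--Serre tree of the graph of groups with two vertices, carrying $G$ and the trivial group, and $m+1$ edges between them carrying the trivial group. As it is connected, $S$ generates.

If $m>m_0$, add the remaining free generators to $S$. The edges which they label are the remaining pieces.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $k\geq0$ be an integer. Let $m\geq k/2$ if $k$ is even, and let $m\geq k+3$ if $k$ is odd. Then $(F_2\times F_2)*F_m$ has a finite generating set whose convexity function satisfies
\[\phi(r)\leq2r-k\]
for all large $r$, with equality for infinitely many $r$.
\end{thm}
\begin{proof}
Take $(\ell,\omega)=(k/2+1,1)$ if $k$ is even, and $(\ell,\omega)=((k+5)/2,2)$ if $k$ is odd. Then $m\geq\omega(\ell-1)$, so Lemma \ref{lem:free} applies to $X_{\ell,\omega}$ with $o=(1,1)$.

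Since the pieces are arranged in a tree, a simple path with both ends in a piece stays in that piece. Each piece has a unique vertex $o'$ nearest to the identity, and the level of a point $g$ in the piece is $|o'|+d(o',g)$.

Let $u,v$ be a close pair of radius $r$. If they lie in no common piece, then their common neighbour $w$ shares one piece with $u$ and another with $v$. It is the nearest vertex of at least one of these, so $|w|=r-1$ and $u,w,v$ is a path in the ball. Otherwise they lie in a copy of $X_{\ell,\omega}$, where they form a close pair of radius $r-|o'|$ about $o'$. In either case, Propositions \ref{prop:sheet} and \ref{prop:mid} give a path in the ball of length at most $\max(2r-k,K,2)$.

Finally, Proposition \ref{prop:lower}, applied in the copy in which $o$ is the identity, shows that $\phi(r)\geq2r-k$ whenever $r=2n+\ell$.
\end{proof}

For $k=1$ we have $\ell=3$, $\omega=2$ and $m=4$. With the evident orbit representatives, the generating set is the one in the introduction: the $b_j$ label the flat edges, and $t_j',t_j''$ label the halves of the long bridges.

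\begin{cor}\label{cor:four}
The group $(F_2\times F_2)*F_4$ has Cayley graphs which are, respectively, not MAC, MAC but not M$'$AC, M$'$AC but not $P(2)$, and almost convex.
\end{cor}
\begin{proof}
The first three are the cases $k=0,1,2$ of Theorem \ref{thm:main}. For the last, use the standard generators. The Cayley graph is then bipartite, and its pieces are edges and products of two trees, so $\phi\leq2$ by (M1).
\end{proof}

\begin{rem}\label{rem:convention}
One could instead say that a path lies in the ball whenever its vertices do. MAC and M$'$AC are different under this convention too. Take $\omega=2$ and $\ell\geq2$. A long bridge is now allowed as soon as its inner foot has level at most $r-1$. We may therefore use $\nu=1+\epsilon$ in Proposition \ref{prop:sheet} and $\nu=1$ in Proposition \ref{prop:mid}, while the constraint in Proposition \ref{prop:lower} becomes $j\leq\ell-1$. The same computations then give the exact bound $2r-(2\ell-3)$, which is $2r-1$ when $\ell=2$.
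\end{rem}

\section{Po\'enaru's condition in nilpotent groups}

Only the implication $\text{AC}\Rightarrow P(2)$ is left. We show that it is strict by combining two published results with a contraction argument.

The first is Thiel's theorem \cite{Th} that there are generalised Heisenberg groups with finite generating sets which are not almost convex. These groups are nilpotent.

The second is Pansu's theorem \cite{Pa}. If $N$ is a finitely generated nilpotent group with a word metric $d$, then as $r\to\infty$ the spaces $(N,d/r,1)$ converge in the pointed Gromov--Hausdorff topology to a Carnot group $(N_\infty,d_\infty,1)$ with a Carnot--Carath\'eodory metric. We use only the fact that this limit has dilations $\delta_\lambda$ which fix $1$, multiply distances by $\lambda$, and tend to the identity uniformly on bounded sets as $\lambda\to1$.

\begin{thm}\label{thm:nil}
A finitely generated nilpotent group $N$ satisfies $P(2)$ with respect to every finite generating set.
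\end{thm}
\begin{proof}
Fix $\varepsilon\in(0,1/2)$. Choose $\lambda\in(1-\varepsilon,1)$ so that $\delta_\lambda$ moves each point of the ball of radius $3$ in $N_\infty$ by at most $\varepsilon/2$. Put $\kappa=(1-\lambda)/4<\varepsilon$.

For large $r$, transport $\delta_\lambda$ to $N$ using the approximate isometries given by Pansu's theorem, whose errors tend to $0$ after rescaling. This gives a map $\Delta$ from $\{g\in N:|g|\leq2r\}$ to $N$ with
\[d(g,\Delta g)\leq\varepsilon r,\qquad|\Delta g|\leq\lambda|g|+\tfrac12\kappa r,\qquad d(\Delta g,\Delta g')\leq d(g,g')+\kappa r.\]

Let $u,v$ be a close pair of radius $r$. Let $u',v'$ be the vertices at level $r-\lceil\varepsilon r\rceil$ on geodesics from $1$ to $u$ and $v$. For large $r$, the path from $u'$ to $v'$ via $u$ and $v$ has length at most $3\varepsilon r$, and it stays at level at most $r+1$. Choose vertices $u'=g_0,g_1,\ldots,g_M=v'$ along it with $d(g_j,g_{j+1})\leq\kappa r$ and $M\leq5\varepsilon/\kappa$. Then
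\[|\Delta g_j|\leq(1-3\kappa)r\qquad\text{and}\qquad d(\Delta g_j,\Delta g_{j+1})\leq2\kappa r.\]

Now join the vertices
\[u,\ u',\ \Delta g_0,\ \Delta g_1,\ \ldots,\ \Delta g_M,\ v',\ v\]
in order by geodesics. Those between consecutive $\Delta g_j$ lie in the ball of radius $r$ by \eqref{eq:peak}. Each of the other four has an end at $u'$ or $v'$ and has length at most $\lceil\varepsilon r\rceil$, so it lies in the ball too. The total length is at most $4\lceil\varepsilon r\rceil+2\kappa rM$, which is at most $15\varepsilon r$ for large $r$. As $\varepsilon$ was arbitrary, $\phi(r)/r\to0$.
\end{proof}

\begin{cor}
None of the implications $\text{AC}\Rightarrow P(2)\Rightarrow\text{M$'$AC}\Rightarrow\text{MAC}$ can be reversed.
\end{cor}
\begin{proof}
Thiel's examples satisfy $P(2)$ by Theorem \ref{thm:nil}, which deals with the first implication. Corollary \ref{cor:four} deals with the other two, the second having already been shown to be strict in \cite{EH}.
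\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} J. Belk and K.-U. Bux, Thompson's group $F$ is maximally nonconvex, \emph{Contemp. Math.} 372 (2005), 131--146.
\bibitem{Ca} J. W. Cannon, Almost convex groups, \emph{Geom. Dedicata} 22 (1987), 197--210.
\bibitem{EH} M. Elder and S. Hermiller, Minimal almost convexity, \emph{J. Group Theory} 8 (2005), 239--266.
\bibitem{EP} A. Elvey Price, A Cayley graph for $F_2\times F_2$ which is not minimally almost convex, arXiv:1611.00101.
\bibitem{HR} N. Hoda and T. Riley, Strong shortcuts, generating sets, and isometric circles in asymptotic cones, arXiv:2410.21482.
\bibitem{Ka} I. Kapovich, A note on the Po\'enaru condition, \emph{J. Group Theory} 5 (2002), 119--127.
\bibitem{Pa} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 415--445.
\bibitem{Po} V. Po\'enaru, Almost convex groups, Lipschitz combing, and $\pi_1^\infty$ for universal covering spaces of closed 3-manifolds, \emph{J. Differential Geom.} 35 (1992), 103--130.
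\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{Th} C. Thiel, \emph{Zur Fast-Konvexit\"at einiger nilpotenter Gruppen}, dissertation, Universit\"at Bonn, 1991.
\end{thebibliography}

\end{document}
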